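# A short proof that wavelet representations of the Cuntz algebra are generically irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial loop in $\mathrm U(N)$ defines a wavelet filter bank and a representation of the Cuntz algebra $\mathcal O_N$. The main theorem of Jorgensen's *Minimality of the data in wavelet filters* says that this representation is irreducible for a generic loop, and that generic pairs of loops give inequivalent representations. We give a short elementary proof for every scale $N\ge2$ and every genus $g\ge2$. Irreducibility follows from the nonvanishing of one polynomial. A maximum principle shows that this polynomial is nonzero on Haar-type filters with unequal delays, and every nontrivial loop can be rotated into such a filter. The published proof passes through an explicit irreducibility criterion, which we show is false. For $N=2$ we supply a correct one.

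## 1. The theorem

Fix $N\ge2$ and let $\mathbb T$ be the unit circle. A *loop of genus $g$* is an $N\times N$ matrix polynomial
$$A(z)=\sum_{k=0}^{g-1}A^{(k)}z^k,\qquad A^{(g-1)}\neq0,$$
that is unitary for every $z\in\mathbb T$. Let $\mathcal P_g$ be the set of these loops. Rows and columns are numbered from $0$ to $N-1$. A loop defines filters $m_i$ and operators $T_i=T_i^A$ on $L^2(\mathbb T)$ by
$$m_i(z)=\sum_{j=0}^{N-1}A_{ij}(z^N)z^j,\qquad (T_if)(z)=m_i(z)f(z^N).$$
The map $(f_i)\mapsto\sum_iT_if_i$ is unitary, since it is multiplication by $A^{\mathsf T}$ followed by the unitary map $(h_j)\mapsto\sum_jz^jh_j(z^N)$. Hence the Cuntz relations hold:
$$T_i^*T_j=\delta_{ij}I,\qquad \sum_iT_iT_i^*=I .$$

This is the *wavelet representation* $T^A$ of $\mathcal O_N$. It is *irreducible* if no nontrivial closed subspace is invariant under all $T_i$ and $T_i^*$. In [7] this is what it means for the filter data to be *minimal*. An *intertwiner* from $T^A$ to $T^B$ is a bounded operator $X$ with $XT_i^A=T_i^BX$ for all $i$.

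Following [7, Remark 6.5], a property is *generic* if it holds on $\mathcal P_g$ outside a subvariety of smaller dimension. Polynomials and dimensions refer to the real and imaginary parts of the entries of the $A^{(k)}$. In these coordinates $\mathcal P_g$ is a semialgebraic set.

**Theorem 1.** *Let $N\ge2$ and $g\ge2$.*

*(a) There is a polynomial $\Delta$ such that $T^A$ is irreducible whenever $\Delta(A)\neq0$, and the variety $Z=\{A\in\mathcal P_g:\Delta(A)=0\}$ has smaller dimension than $\mathcal P_g$.*

*Moreover, every $A\in\mathcal P_g$ not of the form $z^{g-1}V$, $V\in\mathrm U(N)$, is a limit of loops $A'\in\mathcal P_g\setminus Z$ with $A'(1)=A(1)$. If $A$ has real coefficients, the $A'$ can be chosen with real coefficients.*

*(b) For all pairs $(A,B)$ outside a nowhere dense subvariety of $\mathcal P_g\times\mathcal P_g$ of smaller dimension, the only intertwiner from $T^A$ to $T^B$ is zero. In particular, $T^A$ and $T^B$ are inequivalent.*

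The hypothesis $g\ge2$ is necessary, because for constant $A$ the Hardy space reduces $T^A$.

### Earlier work

Bratteli, Evans and Jorgensen [2] treated real filters with $N=g=2$. Bratteli and Jorgensen [3] treated $g=2$ for all $N$. Both papers compute with explicit matrices.

Generic irreducibility and inequivalence for all $N$ and $g$ are the main results of [7]. The irreducibility argument occupies Sections 4–6 of that paper. It uses the commutant theorem of [4], the structure theory of [6], and a case analysis of matrix entries. I know of no other proof for general $g$. The general theory in [4, 6, 9] gives tests for irreducibility, but does not say how often wavelet representations pass them.

### What is new

Section 2 is a complete proof of Theorem 1. It avoids classifying the reducible loops, and checks a single explicit family instead. It needs no dilation theory and no result of [7]. The approximation statement in (a) is also new, as far as I know.

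The only outside tool is the dimension theory of semialgebraic sets, which converts "dense" into "outside a set of smaller dimension". We use that semialgebraic maps do not increase dimension, that injective ones preserve it, and that
$$\dim(\overline S\setminus S)<\dim S\quad\text{for every nonempty semialgebraic set }S. \tag{1}$$
See [1, §2.8].

In [7], genericity is deduced from sharper assertions about individual loops, namely Theorems 5.9 and 6.7 there. These cannot be recovered: Section 3 gives counterexamples. The proof below therefore also repairs the main theorem.

Section 4 proves a corrected form of [7, Theorem 6.7] for $N=2$, including the description of the minimal subspace. I make no claim about that description for generic loops with $N\ge3$. Sections 3 and 4 are not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Inner products are linear in the first variable. Write $e_p(z)=z^p$, and let $[p]\in\{0,\dots,N-1\}$ be the residue of $p$ modulo $N$. Fix $g$. In the first two steps, loops have degree at most $g-1$.

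### Step 1. A polynomial test

Since $T_ie_l=\sum_{j,k}A^{(k)}_{ij}e_{N(l+k)+j}$, we have
$$T_i^*e_p=\sum_{k=0}^{g-1}\overline{A^{(k)}_{i,[p]}}\;e_{\lfloor p/N\rfloor-k}. \tag{2}$$
Every index on the right has absolute value less than $|p|/2+g$. Put
$$J=\{p\in\mathbb Z:|p|\le2g\},\qquad K=\operatorname{span}\{e_p:p\in J\}.$$
Then $T_i^*K\subset K$, and every sufficiently long product of the $T_i^*$ sends a given $e_p$ into $K$.

The sesquilinear forms on $K$ make up a space of dimension $D=(4g+1)^2$. Define a linear map on this space by
$$(\Phi_{A,B}\,x)(f,h)=\sum_i x\bigl(T_i^{A*}f,\;T_i^{B*}h\bigr). \tag{3}$$
The next lemma is the easy half of a reduction used in [2, 4].

**Lemma 1.** *The map $X\mapsto\langle X\,\cdot\,,\,\cdot\,\rangle|_{K\times K}$ embeds the intertwiners from $T^A$ to $T^B$ into $\ker(I-\Phi_{A,B})$.*

*Proof.* An intertwiner satisfies $X=\sum_iXT_i^AT_i^{A*}=\sum_iT_i^BXT_i^{A*}$. That is,
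$$\langle Xf,h\rangle=\sum_i\langle XT_i^{A*}f,\;T_i^{B*}h\rangle\qquad(f,h\in L^2(\mathbb T)).$$
So its form on $K$ is fixed by $\Phi_{A,B}$. Iterating the identity expresses each $\langle Xe_p,e_q\rangle$ as a sum of values of that form. If the form is zero, then $X=0$. ∎

In particular, the inner product is fixed by $\Phi_{A,A}$. Define
$$\Delta(A)=\text{the sum of the squared moduli of the }(D-1)\times(D-1)\text{ minors of }I-\Phi_{A,A},$$
using the coordinates $x_{p,q}=x(e_p,e_q)$. By (2), $\Delta$ is a polynomial. It is nonzero exactly when the only fixed forms are the multiples of the inner product. In that case Lemma 1 shows that every operator commuting with the $T_i^A$ is scalar, so $T^A$ is irreducible.

For a constant unitary $V$ we have $T_i^{VA}=\sum_jV_{ij}T_j^A$. Hence $\Phi_{VA,VA}=\Phi_{A,A}$, and
$$\Delta(VA)=\Delta(A). \tag{4}$$

### Step 2. Haar-type filters with unequal delays

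Fix a real orthogonal $N\times N$ matrix $W$ with no zero entry. For example, take $W=I-2uu^{\mathsf T}$, where $u$ is a real unit vector with every $u_i^2\notin\{0,\frac12\}$.

**Lemma 2.** *Let $A(z)=\operatorname{diag}(z^{b_0},\dots,z^{b_{N-1}})\,W$, where the integers $0\le b_i\le g-1$ are not all equal. Then $\Delta(A)\ne0$.*

The proof is the classical maximum principle for Markov chains. For Cuntz representations built from random walks in general, see [5].

*Proof.* Here (2) becomes
$$T_i^*e_p=W_{i,[p]}\,e_{\varphi_i(p)},\qquad\varphi_i(p)=\lfloor p/N\rfloor-b_i .$$

We first show that some composition of the $\varphi_i$ is constant on $J$. The contractions $\psi_i(t)=t/N-b_i$ of $\mathbb R$ satisfy $\varphi_i(\lfloor t\rfloor)=\lfloor\psi_i(t)\rfloor$. Choose $i,j$ with $b_i\ne b_j$, and let $\tau$ be the fixed point of $\psi_i$. It is not fixed by $\psi_j$, so the points $\psi_j^l(\tau)$, $l\ge0$, are distinct and bounded. Fix $l$ such that $\psi_j^l(\tau)$ is not an integer. Since $\psi_i^k(p)\to\tau$, for large $k$ we have
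$$\varphi_j^l\varphi_i^k(p)=\lfloor\psi_j^l\psi_i^k(p)\rfloor=\lfloor\psi_j^l(\tau)\rfloor=:c\qquad\text{for all }p\in J.$$
Also $c\in J$, since each of the maps $\varphi_0,\dots,\varphi_{N-1}$ preserves $J$.

Now let $x$ be a fixed form. After subtracting a multiple of the inner product, we may assume $x_{c,c}=0$. The fixed-point equation reads
$$x_{p,q}=\sum_iW_{i,[p]}W_{i,[q]}\;x_{\varphi_i(p),\varphi_i(q)}\qquad(p,q\in J).$$
The weights are nonzero, and by Cauchy–Schwarz their absolute values sum to at most $1$. So if the maximum of $|x_{p,q}|$ is attained at $(p,q)$, it is also attained at every $(\varphi_i(p),\varphi_i(q))$. By the previous paragraph it is then attained at $(c,c)$. Thus $x=0$. ∎

### Step 3. Rotating a loop into the example

The following factorization is standard; see [10] and [3, §3]. We include its proof. Projections are orthogonal, and $Q^\perp=I-Q$.

**Lemma 3.** *Every $A\in\mathcal P_g$ can be written as*
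$$A(z)=V\,(Q_1^\perp+zQ_1)\cdots(Q_{g-1}^\perp+zQ_{g-1}), \tag{5}$$
*where $V=A(1)$ and the $Q_j$ are nonzero projections, real if $A$ has real coefficients.*

*Proof.* Let $A$ have degree $n\ge1$. The coefficient of $z^{-n}$ in $A(z)A(z)^*=I$ gives $A^{(0)}A^{(n)*}=0$. Let $Q$ be the projection onto the range of $A^{(n)*}$. Then $A^{(0)}Q=0$ and $A^{(n)}Q^\perp=0$. So $A(z)(Q^\perp+z^{-1}Q)$ is a polynomial loop of degree at most $n-1$. Multiplying it on the right by $Q^\perp+zQ$ recovers $A$, so its degree is exactly $n-1$. Now use induction. ∎

**Proof of (a).** Let $A\in\mathcal P_g$ be a loop not of the form $z^{g-1}V$, and factor it as in (5). The ranks $r_j$ of the $Q_j$ are positive, and at least one is less than $N$.

Let $E_j$ be the projection onto the first $r_j$ coordinates. Projections of equal rank are conjugate under $\mathrm U(N)$, and under $\mathrm{SO}(N)$ if they are real. So there are skew-Hermitian matrices $H_j$, real if $A$ is real, with
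$$e^{H_j}Q_je^{-H_j}=W^*E_jW.$$
For $t\in\mathbb R$ put
$$A_t(z)=V\prod_{j=1}^{g-1}e^{tH_j}(Q_j^\perp+zQ_j)e^{-tH_j}.$$
These are loops of degree at most $g-1$, with $A_0=A$ and $A_t(1)=V$. At $t=1$,
$$A_1(z)=VW^*\operatorname{diag}(z^{b_0},\dots,z^{b_{N-1}})\,W,\qquad b_i=\#\{j:r_j>i\}.$$
Since $b_0=g-1>b_{N-1}$, Lemma 2 and (4) give $\Delta(A_1)\ne0$.

The function $t\mapsto\Delta(A_t)$ is real analytic on $\mathbb R$, so its zeros are isolated. For small $t$ the loop $A_t$ still has genus $g$. Hence $A_t$ lies in $G=\mathcal P_g\setminus Z$ for all small $t\ne0$. This proves the approximation statement, and shows that
$$Z\subset(\overline G\setminus G)\;\cup\;z^{g-1}\mathrm U(N).$$
The first set has dimension less than $\dim\mathcal P_g$, by (1). The second has dimension $N^2$. This too is less than $\dim\mathcal P_g$, because the loops $V(Q^\perp+z^{g-1}Q)$ with $Q$ of rank one form a subset of $\mathcal P_g$ of dimension $N^2+2(N-1)$. ∎

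**Proof of (b).** Put $\Gamma(A,B)=\det(I-\Phi_{A,B})$. By Lemma 1, there is no nonzero intertwiner when $\Gamma(A,B)\ne0$. For any pair $(A,B)$ and any $\zeta\in\mathbb T$,
$$\Gamma(A,\zeta B)=\det(I-\zeta\,\Phi_{A,B}).$$
This is a polynomial in $\zeta$ with constant term $1$, so it has finitely many zeros. Thus $\{\Gamma\ne0\}$ is open and dense in $\mathcal P_g\times\mathcal P_g$. By (1), its complement has smaller dimension. ∎

This completes the proof of Theorem 1.

**Remark (low-pass filters).** The theorem also holds within the class of loops satisfying the low-pass condition $m_0(1)=\sqrt N$. This condition involves only $V=A(1)$, so the proof of (a) applies with $V$ restricted accordingly.

For (b), replace $\zeta B$ by $\operatorname{diag}(1,\zeta,\dots,\zeta)B$. The polynomial in $\zeta$ now has constant term $\det(I-\Phi^0)$, where $\Phi^0$ is the $i=0$ term of (3). This is nonzero provided that the contraction $T_0^{B*}|_K$ has no eigenvalue $\mu$ of modulus $1$. An eigenvector $f$ for such a $\mu$ would satisfy $T_0^Bf=\bar\mu f$, that is, $m_0(z)f(z^N)=\bar\mu f(z)$. If $f$ vanishes to order $k\ge0$ at $z=1$, this gives $N^{k+1/2}=\bar\mu$, which is impossible.

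## 3. Sharper statements that fail

**The irreducibility criterion.** In [7, Definition 6.6], a loop is *purely non-diagonal* if it cannot be written as $V(D_0\oplus B\oplus D_1)$. Here $V$ is a constant unitary, each $D_i$ is a constant unitary times a diagonal matrix of monomials, and at least one $D_i$ has positive size. In any such decomposition, the first or last column of the loop is a monomial times a constant vector.

Theorem 6.7(a) of [7], restated in [8, §4], asserts that every purely non-diagonal loop gives an irreducible representation. Consider
$$A(z)=\frac1{\sqrt2}\begin{pmatrix}1&z\\ z^3&-z^4\end{pmatrix},\qquad m_0=\frac{1+z^3}{\sqrt2},\qquad m_1=\frac{z^6-z^9}{\sqrt2}.$$
This loop is unitary and satisfies the low-pass condition. Neither column is a monomial times a constant vector, so it is purely non-diagonal.

However, $T_ie_p$ is a combination of vectors $e_q$ with $q\equiv2p\pmod 3$. So both $\overline{\operatorname{span}}\{e_p:3\mid p\}$ and its orthogonal complement are invariant under $T_0$ and $T_1$. Hence $T^A$ is reducible.

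Restrict the projection onto this subspace to $\operatorname{span}\{e_0,\dots,e_{-9}\}$. It then satisfies the hypothesis of [7, Theorem 5.9]. That theorem concludes that $A$ has a corner equal to a constant unitary times a diagonal matrix of monomials. Our loop has no such corner.

**The minimal subspace.** Call a subspace *co-invariant* if it is invariant under all $T_i^*$. Theorem 6.7(b) of [7] asserts that a span of consecutive vectors $e_{-s},\dots,e_{-t}$, with $0\le s\le t$, is minimal among co-invariant cyclic subspaces.

Take $N=3$ and the purely non-diagonal loop $A=\operatorname{diag}(1,1,z^2)W$. Then $\varphi_0(p)=\varphi_1(p)=\lfloor p/3\rfloor$ and $\varphi_2(p)=\lfloor p/3\rfloor-2$. The space $\operatorname{span}\{e_{-1},e_{-3}\}$ is co-invariant. It is cyclic because $T^A$ is irreducible, by Lemma 2.

From any $p\le0$, the maps $\varphi_i$ reach both $-1$ and $-3$. So every co-invariant span of consecutive vectors contains this space properly, and none is minimal.

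**Inequivalence.** Theorem 1(b) concerns generic pairs. It cannot be strengthened to all pairs of distinct loops from a generic set. For $N=2$, the unitary $e_p\mapsto e_{1-2g-p}$ carries the representation with filters $m_i(z)$ to the one with the reversed filters $z^{2g-1}m_i(1/z)$.

## 4. An explicit criterion for $N=2$

Let $N=2$ and $n=g-1\ge1$. Write $(m_0,m_1)^{\mathsf T}=\sum_{k=0}^{2n+1}a_kz^k$, so that $a_{2k}$ and $a_{2k+1}$ are the columns of $A^{(k)}$.

**Theorem 2.** *Suppose that*
$$\det(a_0,a_2)\ne0\qquad\text{and}\qquad\det(a_{2n-1},a_{2n+1})\ne0. \tag{6}$$
*Then $T^A$ is irreducible, and $L_0=\operatorname{span}\{e_{-1},\dots,e_{-2n}\}$ is the smallest nonzero co-invariant subspace of $K$. In particular, $L_0$ is cyclic and minimal.*

*Proof.* Replacing $A$ by $VA$ changes neither the hypothesis nor the conclusion. So we may assume that $a_0$ and $a_{2n+1}$ have nonzero first entries.

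The polynomial $\det A$ has modulus $1$ on $\mathbb T$, so it is a monomial $\gamma z^d$. Since $A^{(0)}\ne0$, comparing degrees in $\operatorname{adj}A(z)=\gamma z^dA(z)^*$ gives $d=n$. Put $y=z^{-1}$, and define polynomials $C_{ij}$ by $C_{ij}(y)=\overline{A_{ij}(z)}$ on $\mathbb T$. Then
$$\det C=\bar\gamma y^n,\qquad C_{00}(0)\ne0,\qquad\deg C_{01}=n.$$
For $f(z)=f_0(z^2)+zf_1(z^2)$, formula (2) says that $T_i^*f=C_{i0}f_0+C_{i1}f_1$. We have $f\in L_0$ exactly when $f_0,f_1\in\operatorname{span}\{y,\dots,y^n\}$. Hence $L_0$ is co-invariant.

*(i) The only nonzero co-invariant subspace of $L_0$ is $L_0$.* For $f\in L_0$, put $u=T_0^*f$ and $v=T_1^*f$. Then
$$v-\frac{C_{10}}{C_{00}}\,u=\frac{\bar\gamma y^nf_1}{C_{00}}=O(y^{n+1})\qquad(y\to0),$$
$$v-\frac{C_{11}}{C_{01}}\,u=-\frac{\bar\gamma y^nf_0}{C_{01}}=O(y^{n})\qquad(y\to\infty).$$
Expand $C_{10}/C_{00}=\sum_{k\ge0}\alpha_ky^k$ at $0$, and $C_{11}/C_{01}=\sum_{k\ge0}\beta_ky^{-k}$ at $\infty$. The two estimates say that $T_1^*=\Theta T_0^*$ on $L_0$, where $\Theta$ is the direct sum of two triangular Toeplitz blocks:

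- truncated multiplication by $\sum\alpha_ky^k$ on $\operatorname{span}\{y,\dots,y^n\}$;
- truncated multiplication by $\sum\beta_ky^{-k}$ on $\operatorname{span}\{y^{n+1},\dots,y^{2n}\}$.

By (6), $\alpha_1\beta_1\ne0$, so each block is similar to a single Jordan block. The relation $A^{(0)*}A^{(n)}=0$ gives $a_0\perp a_{2n+1}$, so the eigenvalues $\alpha_0$ and $\beta_0$ differ. Therefore every nonzero $\Theta$-invariant subspace is $\operatorname{span}\{y^s,\dots,y^t\}$ for some $s\le n+1$ and $t\ge n$.

If $f\in L_0$ and $T_0^*f=0$, then $T_1^*f=0$, so $f=0$. Thus a nonzero co-invariant subspace $L\subset L_0$ satisfies $T_0^*L=L$ and $\Theta L=T_1^*L\subset L$. It follows that $L=\operatorname{span}\{y^s,\dots,y^t\}$.

Let $p$ be an integer in $[s,t]$. By (2) and (6), the interval $[s,t]$ contains $p/2$ and $p/2+1$ if $p$ is even. It contains $(p-1)/2+n$ and $(p+1)/2+n$ if $p$ is odd. In particular $s<t$. The even $p\in\{s,s+1\}$ gives $s\le(s+1)/2$, and the odd $p\in\{t-1,t\}$ gives $t\ge t/2+n$. So $s=1$ and $t=2n$.

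*(ii) Every nonzero co-invariant subspace $L\subset K$ contains $L_0$.* By (2), the space $K_1=\operatorname{span}\{e_0,\dots,e_{-2n-1}\}$ is co-invariant, and all long products of the $T_i^*$ map $K$ into it. Since $\sum_i\|T_i^*f\|^2=\|f\|^2$, we have $L\cap K_1\ne0$. So we may assume $L\subset K_1$.

Modulo $L_0$, the operator $T_i^*$ multiplies $e_0$ by $\overline{(a_0)_i}$ and $e_{-2n-1}$ by $\overline{(a_{2n+1})_i}$. Put $\rho(f)=\operatorname{dist}(f,L_0)$. For $f\in K_1$ we get
$$\sum_i\rho(T_i^*f)^2\le\theta\,\rho(f)^2,\qquad\theta=\max(\|a_0\|^2,\|a_{2n+1}\|^2).$$
Here $\theta<1$, because the columns of $A$ have $L^2$-norm $1$ and $a_2,a_{2n-1}\ne0$. Let $\varepsilon$ be the minimum of $\rho$ on the unit sphere of $L$, attained at $f$. Then
$$\varepsilon^2=\varepsilon^2\sum_i\|T_i^*f\|^2\le\sum_i\rho(T_i^*f)^2\le\theta\varepsilon^2 .$$
So $\varepsilon=0$ and $L\cap L_0\ne0$. By (i), $L\supset L_0$.

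*(iii) Irreducibility.* We use the extremal eigenspace argument of [6] and [9, Lemma 1.3]. Let $X$ be a projection commuting with the $T_i$, and let $\lambda$ be the lowest eigenvalue of its compression to $K$. The form $x=\langle(X-\lambda)\,\cdot\,,\,\cdot\,\rangle$ on $K$ is positive semidefinite, and
$$x(f,f)=\sum_ix(T_i^*f,T_i^*f).$$
Hence its null space, which is the lowest eigenspace, is co-invariant. By (ii) it contains $L_0$. The same holds for the highest eigenspace. So the compression is scalar, and $X$ is scalar by Lemma 1. ∎

**Condition (6) is generic.** It holds whenever no two consecutive members of the list $Q_1,\dots,Q_n,\operatorname{diag}(1,0)$ commute, where the $Q_j$ are as in (5). Indeed, the $Q_j$ then have rank one, and expanding (5) gives
$$|\det(a_0,a_2)|=\|Q_1\xi\|\,\|Q_1^\perp\xi\|,\qquad\xi=Q_2^\perp\cdots Q_n^\perp\binom10,$$
$$|\det(a_{2n-1},a_{2n+1})|=\|Q_1\eta\|\,\|Q_1^\perp\eta\|,\qquad\eta=Q_2\cdots Q_n\binom01 .$$
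Non-commutation makes all four factors nonzero.

Such a factorization is unique: $Q_n$ must be the projection onto the range of $A^{(n)*}$, and one continues by induction. So these loops form a set of dimension $4+2n$. All other choices of $(V,Q_1,\dots,Q_n)$ lie in a parameter set of smaller dimension.

## References

1. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
2. O. Bratteli, D. E. Evans and P. E. T. Jorgensen, Compactly supported wavelets and representations of the Cuntz relations, *Appl. Comput. Harmon. Anal.* 8 (2000), 166–196.
3. O. Bratteli and P. E. T. Jorgensen, Wavelet filters and infinite-dimensional unitary groups, arXiv:math/0001171.
4. O. Bratteli, P. E. T. Jorgensen, A. Kishimoto and R. F. Werner, Pure states on $\mathcal O_d$, *J. Operator Theory* 43 (2000), 97–143.
5. N. Christoffersen and D. E. Dutkay, Representations of Cuntz algebras associated to random walks on graphs, arXiv:2009.10686.
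6. K. R. Davidson, D. W. Kribs and M. E. Shpigel, Isometric dilations of non-commuting finite rank $n$-tuples, *Canad. J. Math.* 53 (2001), 506–545.
7. P. E. T. Jorgensen, Minimality of the data in wavelet filters, with an appendix by B. Treadway, *Adv. Math.* 159 (2001), 143–228. Numbering refers to arXiv:math/0004098.
8. P. E. T. Jorgensen, Representations of Cuntz algebras, loop groups and wavelets, arXiv:math/0008102.
9. D. W. Kribs, Quantum channels, wavelets, dilations and representations of $\mathcal O_n$, arXiv:math/0309390.
10. P. P. Vaidyanathan, *Multirate Systems and Filter Banks*, Prentice Hall, 1993.
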